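\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sch}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}

\begin{document}
\title[Diffusively excited granular media]{A short proof of existence and
regularity for diffusively excited granular media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gamba, Panferov and Villani that the
space-homogeneous Boltzmann equation for inelastic hard spheres in a heat
bath has a global solution which at once becomes smooth and rapidly decaying.
All moments are controlled by the energy lost in a collision, and all
derivatives by Duhamel's formula in weighted $L^1$ spaces. The initial datum
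only needs finite mass and energy. Uniqueness and the existence of a smooth
steady state follow. We also show that a steady solution of finite energy
need not decay rapidly, unless its third moment is finite.
\end{abstract}

\maketitle

\section*{Introduction}

A gas of inelastic hard spheres loses kinetic energy in collisions, and it
stays in motion only if it is driven from outside. When the driving is by
random accelerations \cite{VaEr}, the space-homogeneous distribution function
solves
\begin{equation}\label{be}
\partial_t f-\Delta f=Q(f,f),\qquad v\in\R^N,\quad t>0,
\end{equation}
where $N\ge2$, $Q$ is the inelastic collision operator, and the diffusion
coefficient has been scaled to one. The steady states solve
\begin{equation}\label{stat}
\Delta f+Q(f,f)=0 .
\end{equation}

The rigorous theory of these equations is due to Gamba, Panferov and Villani
\cite{GPV}. Their main theorem \cite[Theorem 5.1]{GPV} has two parts. A
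nonnegative datum with finite mass, energy and entropy gives rise to a global
weak solution for which these quantities stay bounded. If the datum is also in
$L^2$ and has a moment of order $r=\max\{2,(N+2)/4\}$, then the solution and
all its time derivatives are bounded in the Schwartz class on every half-line
$t\ge t_0>0$. The proof combines an entropy identity, Povzner inequalities
drawn from the geometry of collisions, weighted $L^p$ bounds for $Q$, and a
hierarchy of energy estimates in weighted Sobolev spaces. The solution is
obtained from Schauder's theorem and three successive limits. The later work
on this model known to us quotes this theory \cite{MM} or adapts it \cite{AL}.

The aim of this paper is to prove the same theorem by simpler means. We rely
on two observations. The first is that for inelastic collisions the Povzner
inequality is a consequence of the energy identity: the elementary bound
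$a^p+b^p\le(a+b)^{p-1}(a+b)$ transfers the loss of energy to every higher
moment. No angular analysis is needed, and the argument is unaffected by
truncation of the kernel. The second is that the smoothing can be proved
entirely in $L^1$. There $Q$ costs one power of $|v|$ and no derivatives, as
one reads off from its definition, while the heat kernel gains a derivative at
the integrable price $t^{-1/2}$. One contraction argument and one limit then
produce the solution. We use no $L^p$ estimate for $Q$ and no entropy
identity, and the hypotheses on the $L^2$ norm and the moment of order $r$
turn out to be unnecessary.

Several ingredients are classical. The construction for a bounded kernel goes
back to Wild \cite{Wi} and Arkeryd \cite{Ar}. The moment method is due to
Povzner \cite{Po}, and the appearance of moments to Desvillettes \cite{De} and
Wennberg \cite{We}; sharp inelastic versions, which say more than we need, are
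in \cite{BGP}. Bootstrapping with Duhamel's formula is standard for semilinear
parabolic equations \cite{He}. That the Leibniz rule for $Q$ follows from
translation invariance is remarked in \cite{GPV}. No result of these papers is
used without proof.

We also treat the other two theorems of \cite{GPV}, on uniqueness and on
steady states. One assertion needs a correction. According to the second part
of \cite[Theorem 5.2]{GPV}, every nonnegative solution of \eqref{stat} in
$L^2$ with a moment of order $r$ is a Schwartz function. We prove this with a
third moment in place of both hypotheses, which covers the original assertion
for $N\ge10$. For $N\le6$ we show that the original assertion is false. The
counterexamples are suggested by the energy cascades that Ben-Naim and Machta
\cite{BM} found, by formal analysis and simulation, in the equation without
diffusion. We do not decide the original assertion for $7\le N\le9$.

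Section 1 fixes the notation. Sections 2 and 3 contain the estimates for
moments and for derivatives, and Section 4 the proof of the main theorem.
Uniqueness and steady solutions, which play no part in that proof, are the
subject of Sections 5 and 6.

\section{Preliminaries}

\subsection{The collision operator}

Fix the restitution coefficient $0<\alpha<1$ and put $\beta=(1+\alpha)/2$.
Let $u=v-v_*$ and $\nu=u/|u|$. A collision with impact direction
$\omega\in S^{N-1}$ produces the velocities
\[
v'=v-\beta(u\cdot\omega)\omega,\qquad v_*'=v_*+\beta(u\cdot\omega)\omega .
\]
The hard sphere cross-section is $b=c_N|\nu\cdot\omega|$, normalized by
$\int b\,d\omega=1$. For $1\le M\le\infty$ let $|u|_M=\min\{|u|,M\}$, and
define $Q_M$ by
\begin{equation}\label{Q}
\int Q_M(g,f)\,\psi\,dv=\iiint f g_*\,(\psi'-\psi)\,|u|_M\,b\,d\omega\,dv\,dv_* ,
\end{equation}
where $g_*=g(v_*)$, $\psi'=\psi(v')$, and so on. Then $Q=Q_\infty$; the
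substitution $\sigma=\nu-2(\nu\cdot\omega)\omega$ gives the form used in
\cite{GPV}. Exchanging $v$ and $v_*$, we find
\begin{equation}\label{sym}
\int\big(Q_M(g,f)+Q_M(f,g)\big)\psi\,dv=\iint fg_*\,|u|_M\,q[\psi]\,dv\,dv_* ,
\end{equation}
where $q[\psi]=\int(\psi'+\psi_*'-\psi-\psi_*)\,b\,d\omega$. Clearly
$q[1]=q[v_i]=0$. With $\jap v=(1+|v|^2)^{1/2}$, a direct computation gives
\begin{equation}\label{loss}
\jap{v'}^2+\jap{v_*'}^2=\jap v^2+\jap{v_*}^2-\tfrac{1-\alpha^2}2(u\cdot\omega)^2,
\qquad q[\jap\cdot^2]=-\kappa|u|^2,
\end{equation}
with $\kappa=\kappa(N,\alpha)\in(0,1/2)$.

We use the norms
\[
\|f\|_{n,k}=\sum_{|j|\le n}\int|\partial^jf|\,\jap v^k\,dv ,
\]
and denote by $L^1_k$ the space with norm $\|\cdot\|_{0,k}$. Since
$W^{N,1}\subset L^\infty$, these norms define the topology of the Schwartz
class $\Sch$. Recall that bounded subsets of $\Sch$ are relatively compact. A
\emph{density} is a nonnegative function of unit integral, and we write
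$Y_k(f)=\int f\jap v^k\,dv$ for its moments. The constants $C$ and $c$ may
depend on $N$, $\alpha$ and the indices of the norms, but never on $M$.

\begin{lemma}\label{lem:Q}
For $1\le M\le\infty$ and all $n,k\ge0$,
\[
\|Q_M(g,f)\|_{n,k}\le C\,\|g\|_{n,k+1}\,\|f\|_{n,k+1}.
\]
\end{lemma}

\begin{proof}
For fixed $v_*$ and $\omega$ the map $v\mapsto v'$ is an affine bijection,
because $\beta<1$. So the measure defined by \eqref{Q} is absolutely
continuous. Both $|u|$ and $\jap{v'}$ are at most $\jap v\jap{v_*}$, and
taking $|\psi|\le\jap v^k$ in \eqref{Q} proves the case $n=0$. The bounded
bilinear map $Q_M\colon L^1_{k+1}\times L^1_{k+1}\to L^1_k$ commutes with
translations. Taking difference quotients, we get
$\partial_iQ_M(g,f)=Q_M(\partial_ig,f)+Q_M(g,\partial_if)$, and the general
case follows by induction.
\end{proof}

\subsection{The heat semigroup and weak solutions}

The operator $e^{t\Delta}$ is the convolution with the Gaussian
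$G_t(v)=t^{-N/2}G_1(v/\sqrt t)$. Using $\jap{v+z}\le2\jap v\jap z$, and
putting at most one derivative on $G_t$, we obtain
\begin{equation}\label{heat}
\|e^{t\Delta}g\|_{n+i,k}\le C(1+t)^{k+1}\,t^{-i/2}\,\|g\|_{n,k},\qquad i=0,1.
\end{equation}

As in \cite{GPV}, $f$ is a \emph{weak solution} of
\begin{equation}\label{beM}
\partial_tf-\Delta f=Q_M(f,f),\qquad f(0)=f_0,
\end{equation}
if $f$ and $Q_M(f,f)$ lie in $L^1([0,T]\times\R^N)$ for every $T$, and
\eqref{beM} holds after integration by parts against test functions that are
$C^1$ in $t$ and $C^2$ in $v$. (We take the test functions bounded together
with these derivatives.) For the heat equation with integrable datum and
source, the weak formulation is equivalent to Duhamel's formula, which here
reads
\begin{equation}\label{duh}
f(t)=e^{t\Delta}f_0+\int_0^te^{(t-s)\Delta}Q_M(f,f)(s)\,ds .
\end{equation}
In particular, a weak solution is continuous in $t$ with values in $L^1$, and
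its mass is constant.

If $f$ solves \eqref{be} with unit mass, then
$\rho^{1+N/3}f(\rho^{1/3}v,\rho^{2/3}t)$ solves it with mass $\rho$. It is
therefore enough to construct solutions that are densities.

\section{Energy and moment inequalities}\label{sec:mom}

In this section $2\le M<\infty$, and $f$ is a solution of \eqref{beM} with
values in the densities. We assume that $f\in C^1((0,\infty),\Sch)$ and that
all the moments $Y_k(t)=Y_k(f(t))$ are finite and continuous on $[0,\infty)$.
We may then test the equation with any smooth function of polynomial growth.
In particular, the momentum $V=\int fv\,dv$ is constant.

\subsection{The energy}

By \eqref{sym}, \eqref{loss} and the inequality $|u|_M|u|^2\ge|u|^2-1$,
\begin{equation}\label{energy}
\frac{dY_2}{dt}=2N-\frac\kappa2\iint ff_*\,|u|_M|u|^2\,dv\,dv_*
\le\kappa\,(E_0+|V|^2-Y_2),
\end{equation}
where $E_0=2N/\kappa+3/2$. Hence
\begin{equation}\label{energy2}
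Y_2(t)\le\max\{Y_2(0),\,E_0+|V|^2\}\le Y_2(0)+E_0 .
\end{equation}

\subsection{A Povzner inequality from the loss of energy}

\begin{lemma}\label{lem:povz}
Let $k\ge2$, $x=\jap v$ and $y=\jap{v_*}$. If $x\ge y$, then
\[
|u|_M\,q[\jap\cdot^k]\le-\frac\kappa8\min\{x,M\}\,x^k+Cx^{k-1}y^2 .
\]
\end{lemma}

\begin{proof}
Put $p=k/2$ and $E=x^2+y^2$. Both $\jap{v'}^2$ and $\jap{v_*'}^2$ are at most
$E$, so that
\[
\jap{v'}^k+\jap{v_*'}^k\le E^{p-1}\big(\jap{v'}^2+\jap{v_*'}^2\big).
\]
By convexity, $x^k\ge E^p-pE^{p-1}y^2$. Thus \eqref{loss} gives
\[
q[\jap\cdot^k]\le E^{p-1}\big(py^2-\kappa|u|^2\big).
\]
Since $x^2\le E\le2x^2$ and $|u|\le2x$, it remains to note that
\[
|u|_M|u|^2\ge\tfrac18\min\{x,M\}\,x^2-\tfrac12xy^2 .
\]
Indeed, if $x\ge2y$ then $|u|\ge x-y\ge x/2$, and if $x<2y$ the right-hand
side is negative.
\end{proof}

\subsection{Appearance of moments}

\begin{lemma}\label{lem:mom}
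Let $k\ge2$. If $Y_2(0)\le A$ and $Y_k(0)\le(2M)^k$, then
\[
Y_k(t)\le C\max\{1,t^{-k-1}\},\qquad t>0,
\]
where $C$ depends only on $N$, $\alpha$, $k$ and $A$.
\end{lemma}

\begin{proof}
We test the equation with $\jap v^k$, and use \eqref{sym},
Lemma~\ref{lem:povz}, the bound \eqref{energy2} and
$\Delta\jap v^k\le C\jap v^{k-1}$. With $x=\jap v$ and $c=\kappa/32$, this
gives
\[
\frac{dY_k}{dt}\le\int f\,\big(-2c\min\{x,M\}\,x^k+C_1x^{k-1}\big)\,dv .
\]
Let $1\le R\le M$ and $\lambda=\max\{1,C_1/c\}$. The bracket is at most
$-cRx^k$ when $x\ge\lambda R$, and at most $-cRx^k+CR^{k+1}$ when
$x\le\lambda R$. Therefore
\begin{equation}\label{ode}
\frac{dY_k}{dt}\le-cR\,Y_k+CR^{k+1}\qquad\text{for every }R\in[1,M].
\end{equation}
Put $a=(k+1)/c\ge2$ and $\theta=t+a/M$. For $t\le1$ we have
$1\le a/\theta\le M$, and the choice $R=a/\theta$ turns \eqref{ode} into
$(\theta^{k+1}Y_k)'\le Ca^{k+1}$. Thus
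\[
t^{k+1}Y_k(t)\le(a/M)^{k+1}(2M)^k+Ca^{k+1}\le C,\qquad 0<t\le1 .
\]
For $t\ge1$ we use \eqref{ode} with $R=1$.
\end{proof}

\section{$L^1$ bounds and regularity}

The next lemma shows that bounds on the moments imply bounds on all
derivatives. It assumes no smoothness of the solution.

\begin{lemma}\label{lem:reg}
Let $1\le M\le\infty$ and $0<T\le\infty$, and let $f$ be a weak solution of
\eqref{beM}. Suppose that $\|f(t)\|_{0,k}$ is bounded on $[t_0,T)$ for every
$k$ and every $t_0>0$. Then $f\in C^\infty((0,T),\Sch)$, and
$\|\partial_t^lf(t)\|_{n,k}$ is bounded on $[t_0,T)$ for all $l,n,k$ and
$t_0>0$. These bounds depend on $f$, $M$ and $T$ only through the assumed
ones.
\end{lemma}

\begin{proof}
Let $t_0\le t<T$ and $\tau=\min\{1,t_0/2\}$. We write Duhamel's formula
between $t-\tau$ and $t$, and apply \eqref{heat} and Lemma~\ref{lem:Q}:
\[
\|f(t)\|_{n+1,k}\le\frac C{\sqrt\tau}\,\|f(t-\tau)\|_{n,k}
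+C\int_{t-\tau}^t\frac{\|f(s)\|_{n,k+1}^2}{\sqrt{t-s}}\,ds .
\]
By induction on $n$, every norm $\|f(t)\|_{n,k}$ is bounded on every interval
$[t_0,T)$. There $f$ is continuous in $L^1$ and takes its values in a compact
subset of $\Sch$, so it is continuous in $\Sch$. The maps $\Delta$ and $Q_M$
are continuous on $\Sch$, the latter uniformly in $M$ by Lemma~\ref{lem:Q}.
Hence $\partial_tf=\Delta f+Q_M(f,f)$ holds in $\Sch$, and repeated
differentiation of this identity bounds all time derivatives.
\end{proof}

\section{Existence}

The following theorem contains \cite[Theorem 5.1]{GPV}. As there,
$C^\infty_b$ means that the derivatives of all orders are bounded.

\begin{theorem}\label{thm:main}
For every nonnegative $f_0\in L^1_2$, equation \eqref{be} has a nonnegative
weak solution with $f(0)=f_0$ such that
\[
f\in L^\infty([0,\infty),L^1_2),\qquad
f\in C^\infty_b([t_0,\infty),\Sch)\quad\text{for every }t_0>0 .
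\]
In particular, $f$ is a classical solution for $t>0$. If moreover
$f_0\in L\log L$, then $f\log f\in L^\infty([0,\infty),L^1)$.
\end{theorem}

\begin{proof}
We may assume that $f_0$ is a density. For large $M$, let $g_M$ be the
restriction of $f_0$ to $\{|v|\le M\}$, normalized to unit mass. Then
$g_M\to f_0$ in $L^1_2$, $Y_2(g_M)\le2Y_2(f_0)$ and $Y_k(g_M)\le(2M)^k$.

\smallskip
\emph{Step 1: the truncated equation.} For a density $f$ put
$P(f)=Q_M(f,f)+Mf$. The loss term of $Q_M(f,f)$ is at most $Mf$, so
$P(f)\ge0$. By \eqref{Q} and \eqref{loss}, for any densities $f$ and $h$,
\[
\int P(f)\,dv=M,\quad \|P(f)-P(h)\|_{L^1}\le5M\|f-h\|_{L^1},\quad
\|P(f)\|_{0,k}\le CM\,Y_k(f).
\]
It follows that
\[
\Phi f(t)=e^{t(\Delta-M)}g_M+\int_0^te^{(t-s)(\Delta-M)}P(f(s))\,ds
\]
maps the set of $L^1$-continuous curves of densities into itself, and is a
contraction for the complete metric
$\sup_{t\ge0}e^{-10Mt}\|f(t)-h(t)\|_{L^1}$. Its fixed point $f_M$ is a weak
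solution of \eqref{beM} with datum $g_M$.

Given $k$ and $T<\infty$, by \eqref{heat} there is $K=K(k,M,T)\ge Y_k(g_M)$
such that
\[
Y_k(\Phi f(t))\le K+K\int_0^tY_k(f(s))\,ds,\qquad t\le T .
\]
So the Picard iterates starting from the constant curve $g_M$ satisfy
$Y_k\le Ke^{Kt}$ on $[0,T]$, and by Fatou's lemma so does $f_M$. All moments
of $f_M$ are thus locally bounded, and hence continuous, on $[0,\infty)$. By
Lemma~\ref{lem:reg}, $f_M\in C^\infty((0,\infty),\Sch)$. Therefore
Section~\ref{sec:mom} applies to $f_M$.

\smallskip
\emph{Step 2: the limit.} By \eqref{energy2} and Lemmas \ref{lem:mom} and
\ref{lem:reg}, the functions $f_M$ are bounded in
$L^\infty([0,\infty),L^1_2)$ and in each $C_b^\infty([t_0,\infty),\Sch)$,
uniformly in $M$. By the Arzel\`a--Ascoli theorem, a subsequence converges in
$C^\infty((0,\infty),\Sch)$ to a curve of densities $f$ with the same bounds.
Since
\[
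\|(Q-Q_M)(f_M,f_M)\|_{L^1}\le\frac2M\iint f_M(v)f_M(v_*)\,|u|^2\,dv\,dv_*
\le\frac CM ,
\]
Lemma~\ref{lem:Q} shows that $Q_M(f_M,f_M)(s)\to Q(f,f)(s)$ in $L^1$ for
every $s>0$, with norms bounded uniformly in $s$ and $M$. By dominated
convergence, $f$ satisfies \eqref{duh} with $M=\infty$. So $f$ is a weak
solution of \eqref{be} with datum $f_0$.

\smallskip
\emph{Step 3: the entropy.} Let $f_0\in L\log L$ and
$\Lambda(x)=x\log(1+x)$. Since
\[
f|\log f|\le\Lambda(f)+f|v|^2+e^{-|v|^2},
\]
it suffices to bound $\int\Lambda(f(t))\,dv$. For $t\ge1$ this follows from
the bounds in $\Sch$. For $t\le1$ write \eqref{duh} as
$f(t)=e^{t\Delta}f_0+w(t)$, and let $p=N/(N-1)$. Since
$\|G_t\|_{L^p}=Ct^{-1/2}$ and $Q(f,f)$ is bounded in $L^1$, Young's inequality
shows that $w(t)$ is bounded in $L^p$. The function $\Lambda$ is increasing
and convex, with $\Lambda(2x)\le4\Lambda(x)$ and $\Lambda(x)\le Cx^p$. Hence,
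by Jensen's inequality,
\[
\int\Lambda(f(t))\le2\int\Lambda(e^{t\Delta}f_0)+2\int\Lambda(|w(t)|)
\le2\int\Lambda(f_0)+C\|w(t)\|_{L^p}^p .\qedhere
\]
\end{proof}

For later use we note three facts about this solution when $f_0$ is a density.
Its bounds in $C_b^\infty([t_0,\infty),\Sch)$ depend on $f_0$ only through an
upper bound for $Y_2(f_0)$. It inherits from $f_M$ the conservation of
momentum and the bound \eqref{energy2}. Being smooth, it satisfies
\eqref{energy} with $M=\infty$ for $t>0$.

\section{Uniqueness}

The argument of this section is that of Arkeryd \cite{Ar} and Di Blasio
\cite{Di}, which is also used in \cite[Theorem 6.1]{GPV} for solutions with a
bounded third moment. It is enough that this moment be integrable in time,
and the dissipation of energy provides this. The corresponding observation for
the equation without diffusion is made in the remarks following
\cite[Theorem 1.2]{MMR}.

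\begin{theorem}\label{thm:uniq}
The solution of Theorem~\ref{thm:main} belongs to $L^1([0,T],L^1_3)$ for every
$T$. Any two nonnegative weak solutions $f,g$ in this class, with data in
$L^1_2$, satisfy
\begin{equation}\label{stab}
\|f(t)-g(t)\|_{0,2}\le\|f_0-g_0\|_{0,2}\,
\exp\Big(2Nt+\int_0^t\|f+g\|_{0,3}\,ds\Big).
\end{equation}
In particular, the solution is unique in this class.
\end{theorem}

\begin{proof}
For a density, Jensen's inequality gives
$\iint ff_*|u|^3\ge\int f|v-V|^3$. Integrating the identity in \eqref{energy}
over time, we obtain
\begin{equation}\label{third}
\int_0^TY_3(t)\,dt\le C(1+T),
\end{equation}
where $C$ depends on $f_0$ only through an upper bound for $Y_2(f_0)$.

Now let $h=f-g$ and $H=f+g$, so that $\partial_th-\Delta h=F$ with
$F=\frac12(Q(h,H)+Q(H,h))$. The mass of $H$ is constant and
$|u|(\jap{v'}^2+\jap v^2)\le C(\jap v^3+\jap{v_*}^3)$. Hence
$F\in L^1([0,T],L^1_2)$, and $h\in C([0,T],L^1_2)$ by \eqref{duh}. With
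$\psi=\operatorname{sgn}(h)\jap v^2$, we have Kato's inequality
\[
\|h(t)\|_{0,2}\le\|h(0)\|_{0,2}+\int_0^t\Big(2N\|h\|_{L^1}+\int F\psi\,dv\Big)ds .
\]
To check it, approximate $h(0)$ and $F$ by smooth compactly supported
functions, and multiply the heat equation by $\eta'(h)\jap v^2$, where
$\eta(x)=(x^2+\delta^2)^{1/2}-\delta$. Use $\eta'(h)\Delta h\le\Delta\eta(h)$,
remove the approximation, and let $\delta\to0$.

Since $h\psi=|h|\jap v^2$, \eqref{loss} gives
$h\,q[\psi]\le2|h|\jap{v_*}^2$. By \eqref{sym},
\[
\int F\psi\,dv\le\iint|h|\,H_*\,|u|\,\jap{v_*}^2\,dv\,dv_*
\le\|h\|_{0,1}\|H\|_{0,3},
\]
and Gronwall's lemma yields \eqref{stab}.
\end{proof}

\section{Steady solutions}

By Theorems \ref{thm:main} and \ref{thm:uniq}, equation \eqref{be} defines a
semigroup $S_t$ on the densities in $L^1_2$. For $E\ge E_0$ let $K_E$ be the
set of densities with zero momentum and $Y_2\le E$. It is a nonempty closed
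convex subset of $L^1_2$, and $S_tK_E\subset K_E$ by \eqref{energy2}. The map
$S_t$ is continuous on $K_E$ by \eqref{stab} and \eqref{third}. For $t>0$ the
set $S_tK_E$ is bounded in $\Sch$, and therefore relatively compact in
$L^1_2$.

\subsection{Existence and regularity}

As in \cite{GPV}, we obtain a steady state from periodic solutions with short
periods.

\begin{theorem}\label{thm:stat}
For every $\rho>0$, equation \eqref{stat} has a nonnegative solution
$f\in\Sch$ of mass $\rho$. Every nonnegative weak solution of \eqref{stat} in
$L^1_3$ belongs to $\Sch$.
\end{theorem}

\begin{proof}
We may take $\rho=1$. For each integer $j\ge1$, Schauder's theorem gives
$f_j\in K_{E_0}$ with $S_{1/j}f_j=f_j$. By periodicity, the bounds on
$S_tf_j$ for $t\ge1$, which are uniform in $j$, hold for all $t\ge0$. The
first time derivative of $S_tf_j$ has zero mean over a period, and the second
is bounded. Hence $\|\Delta f_j+Q(f_j,f_j)\|_{L^1}\le C/j$, and any limit
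point of $(f_j)$ in $\Sch$ solves \eqref{stat}.

A steady solution in $L^1_3$ is a solution of \eqref{be} in the class of
Theorem~\ref{thm:uniq}. It therefore coincides with the solution of
Theorem~\ref{thm:main}, which lies in $\Sch$ for $t>0$.
\end{proof}

\subsection{Steady solutions with an infinite third moment}

We now show that $L^1_3$ cannot be replaced by $L^1_2$ in
Theorem~\ref{thm:stat}. The construction imitates the numerical procedure of
\cite{BM}, in which the dissipated energy is returned to a few very fast
particles.

\begin{proposition}\label{prop:cascade}
For every $E>E_0$ there is a density $f$ which is a weak solution of
\eqref{stat} and has $Y_2(f)=E$ and $Y_3(f)=\infty$. If $N\le6$, then
$f\in L^2$.
\end{proposition}

\begin{proof}
In this proof the constants may depend on $E$.

\smallskip
\emph{Step 1: a reversed Povzner inequality.} Put
\[
c_s=\int\big(|\nu-\beta(\nu\cdot\omega)\omega|^s+|\beta\,\nu\cdot\omega|^s-1\big)\,b\,d\omega ,
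\]
which does not depend on $\nu$. The triangle inequality is strict for almost
every $\omega$, so $c_1>0$. By continuity we can fix $s\in(1,2)$ with $c_s>0$.

Let $x=\jap v\ge y=\jap{v_*}$. The velocities $v',v_*',v,v_*$ are of the form
$v_*+z$, where $z$ equals $u-\beta(u\cdot\omega)\omega$,
$\beta(u\cdot\omega)\omega$, $u$ and $0$ respectively. In each case
$|z|\le2x$ and $|\jap{v_*+z}-|z||\le y$. Hence
$q[\jap\cdot^s]\ge c_s|u|^s-Cx^{s-1}y$. Since $x-y\le|u|\le2x$, it follows
that $|u|\,q[\jap\cdot^s]\ge c_sx^{s+1}-Cx^sy$. As $\Delta\jap v^s\ge0$, we
conclude that
\begin{equation}\label{rev}
\frac d{dt}Y_s(S_tg)\ge\frac{c_s}2\,Y_{s+1}(S_tg)-C,\qquad g\in K_E,\quad t>0 .
\end{equation}

\smallskip
\emph{Step 2: returning the energy.} Let $j$ be a large integer, $\tau=1/j$,
and let $g_j$ be the uniform density on $\{j\le|v|\le2j\}$. On the closed
convex set $\{g\in K_E: Y_2(g)=E\}$ consider the map
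\[
g\mapsto(1-\eps)S_\tau g+\eps g_j,\qquad
\eps=\frac{E-Y_2(S_\tau g)}{Y_2(g_j)-Y_2(S_\tau g)}\in[0,1).
\]
It sends this set continuously into a compact subset of itself. Let $f_j$ be a
fixed point, and $\eps_j$ the corresponding value of $\eps$. Put
$F_j(t)=S_tf_j$, and let a bar denote the average over $0\le t\le\tau$. Then
$F_j(\tau)-f_j=\eps_j(F_j(\tau)-g_j)$, and so
\begin{equation}\label{avg}
\Delta\overline{F_j}+\overline{Q(F_j,F_j)}=j\eps_j\,(F_j(\tau)-g_j).
\end{equation}
In the same way, averaging \eqref{rev} gives
\[
\frac{c_s}2\,Y_{s+1}(\overline{F_j})+j\eps_j\,(j^s-E)\le C .
\]
Thus $Y_{s+1}(\overline{F_j})\le C$ and $\eps_j\le Cj^{-1-s}$, and the
right-hand side of \eqref{avg} tends to zero in $L^1$. Moreover,
$E-Y_2(F_j(\tau))\le\eps_jY_2(g_j)\le Cj^{1-s}\to0$. Since $dY_2/dt\le2N$, it
follows that $Y_2(\overline{F_j})\to E$.

\smallskip
\emph{Step 3: the limit.} By \eqref{heat}, the operator
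$(1-\Delta)^{-1}=\int_0^\infty e^{-t}e^{t\Delta}\,dt$ satisfies
\begin{equation}\label{res}
\|(1-\Delta)^{-1}g\|_{1,k}\le C\|g\|_{0,k}.
\end{equation}
So \eqref{avg} shows that $\overline{F_j}$ is bounded in $W^{1,1}$. It is also
bounded in $L^1_{s+1}$, and $s+1>2$. Hence a subsequence converges in $L^1_2$
to some $f\in K_E$ with $Y_2(f)=E$.

For $\varphi\in C_c^\infty$ the time derivative of $\int F_j\varphi\,dv$ is
bounded uniformly in $j$. Therefore $F_j(t_j)\to f$ weakly as probability
measures, for any choice of $t_j\in[0,1/j]$. The second moments are bounded,
and $|u|\,q[\varphi]$ is continuous and grows at most linearly. By \eqref{sym},
\[
\int\overline{Q(F_j,F_j)}\,\varphi\,dv\to\int Q(f,f)\,\varphi\,dv ,
\]
and so $f$ solves \eqref{stat}. If $Y_3(f)$ were finite, $f$ would lie in
$\Sch$ by Theorem~\ref{thm:stat}, and \eqref{energy} would give $E\le E_0$.
Hence $Y_3(f)=\infty$.

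Finally, $f=(1-\Delta)^{-1}(f+Q(f,f))$. By Lemma~\ref{lem:Q} and \eqref{res},
the norms $\|Q(f,f)\|_{0,1}$, $\|f\|_{1,1}$ and $\|Q(f,f)\|_{1,0}$ are finite
in turn. For $N\le6$, Sobolev's inequalities give
$W^{1,1}\subset L^{N/(N-1)}\subset H^{-2}$. Thus $f+Q(f,f)\in H^{-2}$ and
$f\in L^2$.
\end{proof}

For $N\le6$ we have $r=\max\{2,(N+2)/4\}=2$. These solutions then lie in
$L^1_r\cap L^2$ but not in $\Sch$, contrary to the second part of
\cite[Theorem 5.2]{GPV}. They also show that Theorem~\ref{thm:uniq} fails in
the larger class $L^\infty([0,\infty),L^1_2)$, because the steady solution $f$
and the smooth solution $S_tf$ have the same datum.

\section{Concluding remarks}

The inequality of Lemma~\ref{lem:povz} is crude. Its negative term vanishes as
$\alpha\to1$, unlike that of the Povzner inequalities in \cite{GPV,BGP}. This
costs nothing in Theorem~\ref{thm:main}, where $\alpha<1$ is fixed and the
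energy bound itself degenerates in the elastic limit. The finer inequalities
remain the appropriate tool for that limit \cite{MM} and for exponential
moments \cite{BGP}.

We have not revisited the pointwise lower bounds of \cite[Section 7]{GPV}.
They follow from a separate comparison argument for smooth solutions, and
Theorems \ref{thm:main} and \ref{thm:stat} supply the smoothness it requires.

\end{document}
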